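\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\paren}[1]{\left( #1 \right)}
\newcommand{\del}{\partial}
\newcommand{\grad}{\nabla}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1: #2.}}

\title[The optimal H\"older exponent for Hamilton-Jacobi equations]{The optimal H\"older exponent for Hamilton-Jacobi equations with unbounded right-hand side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which H\"older estimates hold for Hamilton-Jacobi equations with a rough Hamiltonian of growth $p$, a rough second order term, and a source in $L^m$, in the class studied by Stokols and Vasseur \cite{sv}. The optimal exponent is the least of three explicit numbers. It is attained except in a resonant case, where we show that it is not. When the second order term is a true viscosity, we also allow the source to be unbounded below, with negative part in $L^k$, $k>1+n/p'$. This range is sharp; earlier results required $k\ge (n+2)/p'$. The proofs rest on a pair of approximate Hopf-Lax inequalities.
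\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the best possible H\"older estimate for the equation
\[ \del_t u + H(t,x,u,\grad u) - \nu\Delta u = 0, \qquad (t,x)\in(0,T)\times\Omega, \]
where $\Omega\subseteq\R^n$ is open, the viscosity $\nu\ge0$ may be arbitrarily small, and all that is known of the Hamiltonian is
\[ a|P|^p - f(t,x) \le H(t,x,z,P) \le b|P|^p + g(t,x), \qquad 0<a\le b,\quad f\in L^m . \]

Suppose first that $g$ is bounded. Stokols and Vasseur \cite{sv} proved that if $p>2$ and $m>1+\max(n,2)/p$, then bounded solutions are H\"older continuous, with an exponent produced by a compactness argument. Their theorem allows very general second order terms. We identify all the exponents for which it is true.

Three numbers compete, coming from the Hamiltonian, the diffusion and the source. Let $\gamma_H$ be the unique root in $(0,1]$ of
\[ p\gamma^{p-1}-(p-1)\gamma^p=\frac ab, \]
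and let
\[ \gamma_A=\frac{p-2}{p-1},\qquad \gamma_f=\frac{p(m-1)-n}{p(m-1)+1}. \]
An exponent $\gamma$ in space goes with the exponent $\beta(\gamma)=\gamma/(p-(p-1)\gamma)$ in time.

\begin{theorem}[Main Theorem]\label{th:main}
Let $n\ge1$, $p>1$, $1\le m<\infty$, $0<a\le b$, $\Lambda>0$ and $0<\gamma\le1$, and put $\gamma_0=\min(\gamma_A,\gamma_f)$. Consider the functions $u\in L^\infty((0,T)\times\Omega)$ with $\grad u\in L^p_{\rm loc}$ which satisfy
\begin{equation}\label{eq:sub}
\del_t u + a|\grad u|^p - \div(A\grad u)\le f
\end{equation}
in the sense of distributions, for some matrix field $A$ and function $f$ with $\norm{A}_\infty,\norm{f}_m\le\Lambda$, and
\begin{equation}\label{eq:super}
\del_t u + b|\grad u|^p - \Lambda m^-(D^2u)\ge-\Lambda
\end{equation}
in the sense of viscosity.

\emph{(i)} Suppose that
\begin{equation}\label{eq:range}
\gamma\le\min(\gamma_0,\gamma_H)\qquad\text{and}\qquad\gamma<\max(\gamma_0,\gamma_H).
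\end{equation}
Then $u$ has a continuous representative, and for $\Omega'\subset\Omega$ compact and $0<t_*<T$,
\begin{equation}\label{eq:holder}
|u(t,x)-u(t',x')|\le C\paren{|x-x'|^{\gamma}+|t-t'|^{\beta(\gamma)}}\qquad\text{on }(t_*,T)\times\Omega'.
\end{equation}
The constant depends only on $n,p,m,a,b,\Lambda,\gamma,t_*$, a bound for $\norm{u}_\infty$, and the distance from $\Omega'$ to $\R^n\setminus\Omega$.

\emph{(ii)} If \eqref{eq:range} fails, there is a uniformly bounded family of such functions on $(-1,0)\times B_1$ for which neither the $C^\gamma$ seminorm in $x$ nor the $C^{\beta(\gamma)}$ seminorm in $t$ is bounded on $(-\frac12,0)\times B_{1/2}$.
\end{theorem}

Here $m^-(X)$ is the minimum of $0$ and the eigenvalues of $X$. The matrix $A$ need not be symmetric or have a sign. Since $u$ is only defined almost everywhere, we write $u_*$ and $u^*$ for its essential lower and upper limits, and \eqref{eq:super} means that $u_*$ is a viscosity supersolution.

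Thus the optimal exponent is $\min(\gamma_H,\gamma_A,\gamma_f)$. It is positive exactly when $p>2$ and $m>1+n/p$, and it is then attained unless $\gamma_H=\gamma_0$. In that resonant case \eqref{eq:holder} holds up to a power of a logarithm; we do not determine the best power. The normalization of \cite{sv} corresponds to $a/b=\Lambda^{-2}$.

The bound on $g$ cannot be replaced by an $L^k$ bound, $k<\infty$, uniformly in the viscosity. Our second theorem says what can replace it. Throughout, $q=p'=p/(p-1)$, and for $k>1+n/q$ we set
\[ \gamma_g=\frac{q(k-1)-n}{qk-n-1}. \]

\begin{theorem}\label{th:signed}
Let $p>2$, $1+n/q<k<\infty$ and $0<\nu\le\Lambda$. In Theorem~\ref{th:main}, replace \eqref{eq:super} by the assumption that $\grad u\in L^{pk}_{\rm loc}$ and
\begin{equation}\label{eq:visc}
\del_t u+b|\grad u|^p-\nu\Delta u\ge-g,\qquad \norm{g}_k\le\Lambda\nu^{n/k},
\end{equation}
in the sense of distributions. Then part \emph{(i)} holds with $\gamma_0=\min(\gamma_A,\gamma_f,\gamma_g)$. The constant depends also on $k$, but not on $\nu$ or on any norm of $\grad u$.

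The range of $k$ and the factor $\nu^{n/k}$ are optimal, and so is $\gamma_g$ when $k<(n+2)/q$, in the sense of Proposition~\ref{th:exg}.
\end{theorem}

H\"older estimates independent of the smoothness of a time-dependent Hamiltonian go back to Cardaliaguet \cite{c}, Cannarsa and Cardaliaguet \cite{cc}, and Cardaliaguet and Rainer \cite{cr}. They treat bounded sources, by means of a reverse H\"older inequality along trajectories. The number $\gamma_H$ is implicit in \cite{cc}: the condition which arises in the first order proof there is, in our notation, $\gamma<\gamma_H$, and the second order proof also requires $\gamma<\gamma_A$. That paper also contains a first order example limiting the regularity. The number $\gamma_A$ is the exponent found by Capuzzo Dolcetta, Leoni and Porretta \cite{dlp} for stationary subsolutions.

Cardaliaguet and Silvestre \cite{cs} allowed $f\in L^m$, $m>1+n/p$, when the diffusion matrix is nonnegative and $C^1$; see \cite{gm} for a recent non-coercive version. Rough matrices were reached in \cite{sv} by De Giorgi's method, following Chan and Vasseur \cite{cv}. The proofs in \cite{cs,sv} iterate an improvement of oscillation and give an unspecified exponent. What is new in Theorem~\ref{th:main} is the optimal exponent for unbounded $f$ and rough $A$, the decision of the endpoint, and, for rough $A$, the range $1+1/p<m\le1+2/p$ in dimension one.

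Sources of both signs were studied by Cirant and Goffi \cite{cg} and Cirant \cite{ci}. For bounded $W^{2,1}_k$ solutions of
\[ \del_tu-\Delta u+h(t,x)|\grad u|^p=F\in L^k,\qquad h>0\text{ continuous},\quad p>2, \]
Cirant proved H\"older estimates and maximal regularity when $k>(n+2)/q$. At $k=(n+2)/q$ he proved a $C^{\gamma_A}$ estimate for equi-integrable families of sources, and Kong and Zeng \cite{kz} obtained maximal regularity under the same condition. It is suggested in \cite{ci} that even $L^\infty$ bounds might fail for smaller $k$. Theorem~\ref{th:signed} applies to this equation on small cylinders, where $a/b$ is close to $1$. For
\[ 1+\frac nq<k=m\le\frac{n+2}q \]
one has $\gamma_g\le\min(\gamma_A,\gamma_f)$, so we get a $C^{\gamma_g}$ estimate which depends on $F$ only through its norm. On the other hand, maximal regularity does fail for $(n+2)/2<k<(n+2)/q$; see the end of Section~\ref{sec:examples}.

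The proof uses the equations only to show that $u$ lies below the Hopf-Lax evolution of its past for the Hamiltonian $a|P|^p$, and above that for $b|P|^p$, up to errors which are powers of the time step. The two main constants can be kept arbitrarily close to sharp at a polynomial price in the error. We then compare $u$ with a third Hopf-Lax kernel. The defect in this comparison obeys a linear recursion whose rate is exactly $\beta(\gamma_H)$. This recursion takes the place of the reverse H\"older inequality of \cite{c,cc}. It needs no trajectories, and by letting its step size tend to zero we reach the endpoint.

Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two Hopf-Lax inequalities, and Section~\ref{sec:corrector} extends the second to unbounded $g$. Section~\ref{sec:iteration} contains the recursion and Section~\ref{sec:examples} the examples. The theorems are assembled in Section~\ref{sec:main}.

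We close with notation. For $\gamma\in(0,1]$ put $\theta=\theta(\gamma)=1/(p-(p-1)\gamma)$, so that $\beta=\beta(\gamma)=\gamma\theta$. Both are increasing in $\gamma$, and
\begin{equation}\label{eq:ident}
q(1-\theta)=1-\beta=p(\theta-\beta).
\end{equation}
Subscripts are inherited: $\beta_0=\beta(\gamma_0)$, $\theta_H=\theta(\gamma_H)$, and so on. One checks that $\beta_g=1-q/(qk-n)$ and that
\begin{equation}\label{eq:equiv}
\gamma\le\gamma_A\iff\theta\le\tfrac12\iff\beta\le1-\tfrac q2,\qquad\quad
\gamma\le\gamma_f\iff m(1-\beta)\ge1+n\theta,
\end{equation}
with equality in corresponding cases. For $h>0$ let $\ell_h=(ph)^{1-q}/q$. Then
\begin{equation}\label{eq:legendre}
\sup_P\paren{P\cdot V-h|P|^p}=\ell_h|V|^q,\qquad h(q\ell_h)^p=(q-1)\ell_h .
\end{equation}
The number $a_\gamma=b(p\gamma^{p-1}-(p-1)\gamma^p)$ increases with $\gamma$, equals $a$ at $\gamma=\gamma_H$, and satisfies
\begin{equation}\label{eq:agamma}
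\ell_{a_\gamma}=\ell_b\,\theta^q/\beta .
\end{equation}
The Hopf-Lax kernel is $L(\tau,x)=|x|^q/\tau^{q-1}$. It is convex and homogeneous of degree one, hence subadditive in $(\tau,x)$. We also use, for $r>1$,
\begin{equation}\label{eq:convex}
(X+Y)^r\le(1+\eps)X^r+C(r)\eps^{1-r}Y^r,\qquad X,Y\ge0,\quad 0<\eps<1.
\end{equation}
The letters $C,c$ denote positive constants which may change at each occurrence, and $R\in(0,1]$ is a fixed radius.

\section{The upper Hopf-Lax inequality}\label{sec:upper}

For smooth first order equations, one bounds a subsolution by integrating along a segment. Here we integrate over a thin spindle around the segment, as is done for unbounded sources in \cite{cs,gm}. If the spindle carries a smooth density, the rough second order term acts as nothing worse than an additional drift.

\begin{lemma}\label{th:upper}
Let $0<\gamma_0\le\min(\gamma_A,\gamma_f)$, let $I$ be an open interval, and let $u$ satisfy \eqref{eq:sub} on $I\times B_{4R}$. Suppose that $x,y\in B_{3R}$, that $t-\tau,t\in I$ with $0<\tau<R^{1/\theta_0}$, and that $0<\eps<1$. Then
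\begin{equation}\label{eq:upper}
u^*(t,x)\le u_*(t-\tau,y)+(1+\eps)\ell_aL(\tau,x-y)+C\eps^{1-q}\tau^{\beta_0},
\end{equation}
with $C=C(n,p,m,a,\Lambda,\gamma_0)$.
\end{lemma}

\begin{proof}
The hypothesis implies $q<2$ and $m>1$. We translate time so that $t=\tau$.

\step{1}{The inequality for mollifications}
Let $\omega\ge0$ be a space-time mollifier of small support, and put
\[ w=u*\omega,\qquad G=\paren{|\grad u|^p*\omega}^{1/p},\qquad F=(A\grad u)*\omega . \]
By \eqref{eq:sub} and Jensen's inequality,
\[ \del_tw+aG^p-\div F\le f*\omega,\qquad |\grad w|\le G,\qquad |F|\le\Lambda G . \]
Fix $\psi=\zeta^2$ with $\zeta\in C_c^\infty(B_1)$ and $\int\psi=1$. Since $q<2$, the integral of $|\grad\psi|^q\psi^{1-q}$ over $\{\psi>0\}$ is finite. For $0<s<\tau$ define
\[ X(s)=y+\frac s\tau(x-y),\qquad r(s)=\min(s,\tau-s)^{\theta_0},\qquad \mu(s,z)=r^{-n}\psi\paren{\frac{z-X}{r}}. \]
For $s\ne\tau/2$, the probability density $\mu$ solves $\del_s\mu+\div(\mu V)=0$ with $V=\dot X+\dot r(z-X)/r$. Note that $\grad\mu=0$ wherever $\mu=0$. Using \eqref{eq:legendre} and then \eqref{eq:convex},
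\begin{align*}
\frac d{ds}\int w\mu-\int(f*\omega)\mu
&\le\int\paren{V\cdot\grad w-aG^p}\mu-\int F\cdot\grad\mu\\
&\le\ell_a\int_{\{\mu>0\}}\paren{|\dot X|+|\dot r|+\Lambda\frac{|\grad\mu|}\mu}^q\mu\\
&\le(1+\eps)\ell_a|\dot X|^q+C\eps^{1-q}\paren{|\dot r|^q+r^{-q}}.
\end{align*}
We integrate over $(0,\tau)$. We have $\int_0^\tau|\dot X|^q=L(\tau,x-y)$, and
\[ \int_0^\tau|\dot r|^q=C\tau^{\beta_0},\qquad \int_0^\tau r^{-q}=C\tau^{1-q\theta_0},\qquad
\norm{\mu}_{L^{m'}((0,\tau)\times\R^n)}=C\tau^{(m-1-n\theta_0)/m}. \]
By \eqref{eq:ident} and \eqref{eq:equiv}, all three exponents are at least $\beta_0>0$; in particular the integrals converge. Finally $\mu(s)$ tends to the Dirac mass at $y$ as $s\to0$, and to that at $x$ as $s\to\tau$. This proves \eqref{eq:upper} for $w$, with $C$ independent of $\omega$.

\step{2}{Removing the mollifier}
Shrinking $\omega$ gives the inequality for the values of $u$ at any two Lebesgue points. There are Lebesgue points converging to $(t,x)$ along which $u$ tends to $u^*(t,x)$, and others converging to $(t-\tau,y)$ along which $u$ tends to $u_*(t-\tau,y)$. Since $L$ is continuous, \eqref{eq:upper} follows.
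\end{proof}

\section{The lower Hopf-Lax inequality}\label{sec:lower}

The opposite inequality comes from a barrier. We use the function of \cite[Section 4]{cs}, reversed in time and with its leading coefficient set to the sharp value $\ell_b$.

\begin{lemma}\label{th:lower}
Let $p>2$, $0<\tau<1$ and $t_1>t$. Let $w$ be bounded and lower semicontinuous on $[t-\tau,t_1]\times\overline B_R(x)$, and a viscosity supersolution of \eqref{eq:super} in the interior. If
\begin{equation}\label{eq:small}
\ell_bR^q\tau^{1-q}\ge w(t-\tau,x)-\inf w,
\end{equation}
then
\[ w(t,x)\ge\inf_{|y-x|\le R}\big\{w(t-\tau,y)+\ell_bL(\tau,x-y)\big\}-C(p,\Lambda)(1+\ell_b)\,\tau^{1-q/2}. \]
\end{lemma}

\begin{proof}
Take $x=0$, and decrease $t_1$ so that $\tau_1=\tau+t_1-t\le1$. Let $s\in(0,\tau_1]$ denote the time remaining until $t_1$. With $Z=(|y|^2+s)^{1/2}$ and $\eta>0$, set
\[ \Phi=\ell_bZ^qs^{1-q}-Ns^{1-q/2}+\eta/s . \]
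Because $q<2$, we have $Z^{q-2}s^{1-q}\le s^{-q/2}$ and $D^2Z^q\le qZ^{q-2}\,\mathrm{Id}$. Together with \eqref{eq:legendre}, this gives
\begin{gather*}
\del_s\Phi\le-(q-1)\ell_bZ^qs^{-q}+\paren{\tfrac q2\ell_b-(1-\tfrac q2)N}s^{-q/2},\\
b|\grad\Phi|^p\le(q-1)\ell_bZ^qs^{-q},\qquad -m^-(-D^2\Phi)\le q\ell_bs^{-q/2}.
\end{gather*}
Hence, for a suitable $N=C(p,\Lambda)(1+\ell_b)$,
\[ \del_s\Phi+b|\grad\Phi|^p-\Lambda m^-(-D^2\Phi)<-\Lambda . \]
The time derivative of $-\Phi$ is $\del_s\Phi$, so \eqref{eq:super} prevents $w+\Phi$ from having an interior minimum. Also $w+\Phi\to+\infty$ uniformly as $s\to0$. Its minimum is therefore attained at time $t-\tau$ or on $\{|y|=R\}$, and
\[ (w+\Phi)(t,0)\ge\min\paren{\inf_{|y|\le R}\big\{w(t-\tau,y)+\ell_bL(\tau_1,y)\big\},\ \inf w+\ell_bR^q\tau_1^{1-q}}-N\tau_1^{1-q/2}. \]
Let $\eta\to0$ and then $t_1\to t$. The value of $\Phi$ at $(t,0)$ tends to zero. By \eqref{eq:small}, the first entry of the minimum is in the limit no larger than the second.
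\end{proof}

\section{Correcting for a source unbounded below}\label{sec:corrector}

This section is needed only for Theorem~\ref{th:signed}. We remove $g$ from \eqref{eq:visc} by adding a corrector $\phi$, which solves
\begin{equation}\label{eq:phi}
\del_t\phi-\nu\Delta\phi=h|\grad\phi|^p+g\quad\text{in }(0,\infty)\times\R^n,\qquad\phi(0,\cdot)=0 .
\end{equation}
For $0\le g\in C_c^\infty(\R^{1+n})$ this problem has a classical solution $\phi\ge0$, with $\phi$, $\grad\phi$, $D^2\phi$ bounded on bounded time intervals. Indeed, comparison with translates gives $|\grad\phi|\le t\norm{\grad g}_\infty$, so one may truncate the nonlinearity and use the standard theory \cite{lsu}.

We bound $\phi$ by the adjoint method of Evans \cite{e}, as in \cite{cg,ci}. The gain over those papers is that the adjoint density is controlled in $L^{1+q/n}$, by using its conserved mass in the Gagliardo-Nirenberg inequality. Arguments of this type, and the exponent $q/n$, are familiar from focusing mean field games \cite{ct}.

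\begin{lemma}\label{th:corrector}
Let $p>2$, $k>1+n/q$, $0<\nu\le\Lambda$, $h\ge1$, and $0\le g\in C_c^\infty(\R^{1+n})$ with $\norm g_k\le2\Lambda\nu^{n/k}$. Put $\kappa=n/(qk-n)$. Then for all $\tau>0$,
\[ \phi(\tau,\cdot)\le C(n,p,k,\Lambda)\paren{\tau^{1-q/2}+h^{(q-1)\kappa}\tau^{\beta_g}}. \]
\end{lemma}

\begin{proof}
\step{1}{Duality}
Let $V(s,x)=ph\,(|\grad\phi|^{p-2}\grad\phi)(\tau-s,x)$, a field which is bounded together with its spatial gradient. Let $\mu$ solve
\[ \del_s\mu-\nu\Delta\mu+\div(\mu V)=0\quad\text{in }(0,\tau)\times\R^n, \]
starting from an arbitrary probability density $\mu_0\in C_c^\infty$. Then $\mu$ is bounded and is a probability density at each time. Since $V\cdot\grad\phi-h|\grad\phi|^p=\ell_h|V|^q$, differentiating $\int\phi(\tau-s)\mu(s)$ in $s$ gives
\begin{equation}\label{eq:dual}
\int\phi(\tau)\mu_0=\iint g(\tau-s,x)\,\mu-\ell_hJ,\qquad J:=\iint|V|^q\mu .
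\end{equation}
Double integrals are over $(0,\tau)\times\R^n$.

\step{2}{Integrability of the density}
Put $r=(n+q)/(n+1)\in(1,q)$ and $S=\iint\mu^{1+q/n}<\infty$. The Gagliardo-Nirenberg inequality
\[ \int\mu^{r(n+1)/n}\le C\paren{\int\mu}^{r/n}\int|\grad\mu|^r \]
gives $S\le C\iint|\grad\mu|^r$. By Duhamel's formula, $\mu=e^{\nu s\Delta}\mu_0-\div W$, where $W$ solves $\del_sW-\nu\Delta W=\mu V$ with zero initial data. The heat kernel gives $\int|\grad e^{\nu s\Delta}\mu_0|^r\le C(\nu s)^{-q/2}$, which is integrable in $s$ because $q<2$. The parabolic Calder\'on-Zygmund inequality \cite[Chapter IV]{lsu} states that $\nu\norm{D^2W}_r\le C(n,r)\norm{\mu V}_r$ in space-time. H\"older's inequality gives $\iint|\mu V|^r\le J^{r/q}S^{1-r/q}$. Altogether
\[ S\le C\nu^{-q/2}\tau^{1-q/2}+C\nu^{-r}J^{r/q}S^{1-r/q}. \]
By Young's inequality and $\nu\le\Lambda$, we conclude that $S\le C\nu^{-q}(J+\tau^{1-q/2})$.

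\step{3}{Conclusion}
We have $1<k'<1+q/n$ and $\iint\mu=\tau$. Interpolation, Step 2 and Young's inequality yield
\begin{align*}
\norm g_k\norm\mu_{k'}&\le\norm g_k\,\tau^{1-\frac{1+n/q}k}S^{\frac n{qk}}
\le C\tau^{1-\frac{1+n/q}k}\paren{J+\tau^{1-q/2}}^{\frac n{qk}}\\
&\le\ell_h\paren{J+\tau^{1-q/2}}+C\ell_h^{-\kappa}\tau^{\beta_g}.
\end{align*}
Insert this in \eqref{eq:dual}. The terms in $J$ cancel, $\ell_h\le1$, and $\mu_0$ was arbitrary.
\end{proof}

\begin{lemma}\label{th:lower2}
Let $p,k,\nu,g,\kappa$ be as in Lemma~\ref{th:corrector}. In a neighborhood of $[t-\tau,t]\times\overline B_R(x)$, let $w$ be smooth and satisfy $|w|\le M$ and $\del_tw+b|\grad w|^p-\nu\Delta w\ge-g$. If $0<\tau<1$ and $\ell_bR^q\tau^{1-q}\ge4M$, then for $0<\eps<1$,
\[ w(t,x)\ge\inf_{|y-x|\le R}\big\{w(t-\tau,y)+(1-\eps)\ell_bL(\tau,x-y)\big\}-C\eps^{-\kappa}\paren{\tau^{1-q/2}+\tau^{\beta_g}}, \]
with $C=C(n,p,k,b,\Lambda)$.
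\end{lemma}

\begin{proof}
Translate so that $t=\tau$. By \eqref{eq:convex} there is $h=C\eps^{1-p}\ge1$ such that
\[ b|P|^p\le(1+\eps)b|P+P'|^p+h|P'|^p\qquad\text{for all }P,P'. \]
With $\phi$ from \eqref{eq:phi}, the function $\tilde w=w+\phi\ge-M$ satisfies
\[ \del_t\tilde w+(1+\eps)b|\grad\tilde w|^p\ge\nu\Delta\tilde w\ge n\Lambda\,m^-(D^2\tilde w), \]
and equals $w$ at time $0$. Moreover $\ell_b\ge\ell_{(1+\eps)b}\ge\max(1-\eps,\frac12)\ell_b$. Apply Lemma~\ref{th:lower} to $\tilde w$, with $(1+\eps)b$ and $n\Lambda$ in place of $b$ and $\Lambda$, and bound $\phi(\tau,x)$ by Lemma~\ref{th:corrector}, noting that $h^{q-1}=C/\eps$.
\end{proof}

\section{From the two inequalities to the optimal exponent}\label{sec:iteration}

The next proposition is the core of the paper. It involves no differential equation, and the function $v$ need not even be measurable.

\begin{proposition}\label{th:iteration}
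Let $p>1$, $0<\gamma_0<1$, $0<\tau_0<1$ and $E,\kappa,M>0$, and let $I=(T_0,T_1)$. Suppose that $v:I\times B_{3R}\to[-M,M]$ satisfies the following whenever $0<\eps<1$, $0<\tau\le\tau_0$ and $t-\tau,t\in I$. For $x,y\in B_{3R}$,
\begin{equation}\tag{U}\label{eq:U}
v(t,x)\le v(t-\tau,y)+(1+\eps)\ell_aL(\tau,x-y)+E\eps^{-\kappa}\tau^{\beta_0},
\end{equation}
and for $x\in B_{2R}$,
\begin{equation}\tag{L}\label{eq:L}
v(t,x)\ge\inf_{|y-x|\le R}\big\{v(t-\tau,y)+(1-\eps)\ell_bL(\tau,x-y)\big\}-E\eps^{-\kappa}\tau^{\beta_0}.
\end{equation}
If $\gamma>0$ satisfies \eqref{eq:range}, then $v$ satisfies the estimate \eqref{eq:holder} on $(T_0+\tau_0,T_1)\times B_R$, with $C$ depending only on $p,a,b,\gamma,\gamma_0,\tau_0,E,\kappa,M,R$.
\end{proposition}

\begin{proof}
The hypotheses survive if we decrease $a$ (and hence $\gamma_H$) or $\gamma_0$. So we may assume that either
\[ \gamma=\gamma_0<\gamma_H<1\qquad\text{or}\qquad\gamma=\gamma_H<\gamma_0 . \]
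In both cases $\theta_H<1$. Write $\beta=\beta(\gamma)$ and $\theta=\theta(\gamma)$. Dividing $v$, $E$, $M$ by $\ell_b$, we replace $\ell_b$ by $1$ and, by \eqref{eq:agamma}, $\ell_a$ by $K=\theta_H^q/\beta_H$.

Fix a point of $(T_0+\tau_0,T_1)\times B_R$. Translate it to the origin, and subtract a constant so that $v(0,0)=0$ and $|v|\le2M$. Choose $\tau_1\le\tau_0/2$ such that $\theta_H^{q-1}R^q\tau_1^{1-q}\ge2M$. For $0<\tau\le\tau_1$ define the defect
\[ D(\tau)=\sup_{|y|\le2R}\big(-v(-\tau,y)-L(\tau/\theta_H,y)\big)_+ . \]
Note that $L(\tau/\theta_H,y)=\theta_H^{q-1}L(\tau,y)$, so this kernel is smaller than both of the original ones.

\step{1}{A recursive relation for the defect}
We claim that there is $\delta_0\in(0,\frac12]$ such that, for $0<\delta\le\delta_0$ and $0<\tau\le\tau_1$,
\begin{equation}\label{eq:rec}
D((1-\delta)\tau)\le(1+C\delta^2)(1-\delta)^{\beta_H}D(\tau)+2E\delta^{-2\kappa}\tau^{\beta_0}.
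\end{equation}
Put $\tau'=(1-\delta)\tau$, $\eps=\delta^2$ and $e=E\delta^{-2\kappa}\tau^{\beta_0}$. Consider any $y$ with $|y|\le2R$ for which
\[ d:=-v(-\tau',y)-\theta_H^{q-1}X>0,\qquad X:=L(\tau',y). \]
By the choice of $\tau_1$, we have $|y|\le R$. Inequality \eqref{eq:U} between $(-\tau',y)$ and the origin gives
\begin{equation}\label{eq:d1}
d\le k_1X+e,\qquad k_1=(1+\delta^2)K-\theta_H^{q-1}=\theta_H^{q-1}\,\frac{\theta_H-\beta_H}{\beta_H}+O(\delta^2).
\end{equation}

Next we apply \eqref{eq:L} at $(-\tau',y)$ with time step $\delta\tau$. We can write $(1-\eps)L(\delta\tau,\cdot)=L(\delta'\tau,\cdot)$, where $\delta'=(1-\delta^2)^{1-p}\delta=\delta+O(\delta^3)$. For $|y'-y|\le R$, the definition of $D$ and the subadditivity of $L$ give
\begin{align*}
v(-\tau,y')+L(\delta'\tau,y'-y)&\ge-D(\tau)-L(\tau/\theta_H,y')+L(\delta'\tau,y'-y)\\
&\ge-D(\tau)-L(\tau/\theta_H-\delta'\tau,y).
\end{align*}
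Hence $-v(-\tau',y)\le D(\tau)+L(\tau/\theta_H-\delta'\tau,y)+e$, that is,
\begin{equation}\label{eq:d2}
d\le D(\tau)-k_2X+e,\qquad k_2=\theta_H^{q-1}\left[1-\paren{\frac{1-\delta}{1-\theta_H\delta'}}^{q-1}\right].
\end{equation}
The bracket is $(q-1)(1-\theta_H)\delta+O(\delta^2)$, and $(q-1)(1-\theta_H)=\theta_H-\beta_H>0$ by \eqref{eq:ident}. Therefore
\[ \lambda:=k_2/k_1=\beta_H\delta+O(\delta^2), \]
which lies in $(0,1)$ if $\delta_0$ is small. Adding $\lambda$ times \eqref{eq:d1} to \eqref{eq:d2} eliminates $X$ and leaves $(1+\lambda)d\le D(\tau)+2e$. Taking the supremum over $y$ proves \eqref{eq:rec}.

\step{2}{Decay of the defect}
Let $\tau_{j+1}=(1-\delta_j)\tau_j$ and $N_j=D(\tau_j)/\tau_j^\beta$ for $j\ge1$, so that $N_1\le2M\tau_1^{-\beta}$. We choose $\delta_j\le\delta_0$ in such a way that $\tau_j\to0$ and $N_j$ stays bounded.

If $\beta=\beta_0<\beta_H$, take $\delta_j$ equal to a constant $\delta$ so small that $\vartheta=(1+C\delta^2)(1-\delta)^{\beta_H-\beta}<1$. Then \eqref{eq:rec} gives $N_{j+1}\le\vartheta N_j+C$.

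If $\beta=\beta_H<\beta_0$, take $\delta_j=\delta_0j^{-2/3}$. Then $\tau_j\le C\exp(-cj^{1/3})$, and
\begin{equation}\label{eq:Nj}
N_{j+1}\le(1+Cj^{-4/3})N_j+Cj^{4\kappa/3}\tau_j^{\beta_0-\beta}.
\end{equation}
The product of the first factors converges, and the last terms are summable.

In either case, $D(\tau_j)\le C\tau_j^\beta$ for all $j$.

\step{3}{The H\"older estimate}
Let $\tau=\tau_j$, and fix $\eps$ with $1-\eps>\theta_H^{q-1}$. By \eqref{eq:L} at the origin, there is $y$ with $|y|\le R$ and
\[ v(-\tau,y)+(1-\eps)L(\tau,y)\le C\tau^\beta . \]
By Step 2, $v(-\tau,y)+\theta_H^{q-1}L(\tau,y)\ge-C\tau^\beta$. It follows that $L(\tau,y)\le C\tau^\beta$, which by \eqref{eq:ident} means $|y|\le C\tau^\theta$. Also $v(-\tau,y)\le C\tau^\beta$. Now \eqref{eq:U}, started from $(-\tau,y)$, gives
\[ v(t,x)\le C\tau^\beta\qquad\text{at every point of the domain with }|t|\le\tau/2,\ |x|\le\tau^\theta . \]
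Given $(t,x)\ne(0,0)$, let $\bar\tau=\max(2|t|,|x|^{1/\theta})$. If $\bar\tau\le\tau_1$, use this bound with some $\tau_j\in[\bar\tau,2\bar\tau]$. Otherwise use $|v|\le2M$. In both cases
\[ v(t,x)-v(0,0)\le C\bar\tau^\beta\le C\paren{|x|^\gamma+|t|^\beta}. \]
The base point was arbitrary, so exchanging the two points finishes the proof.
\end{proof}

In the resonant case $\gamma=\gamma_0=\gamma_H$, inequality \eqref{eq:Nj} still gives $N_j\le Cj^{1+4\kappa/3}\le C|\log\tau_j|^{3+4\kappa}$. Step 3 then yields the bound $C\bar\tau^\beta|\log\bar\tau|^{3+4\kappa}$ for $\bar\tau\le\tau_1$, as announced in the introduction.

\section{Extremal solutions}\label{sec:examples}

We now show that each restriction on $\gamma$ is necessary. The first three lemmas construct self-similar solutions on $(-1,0)\times B_1$, one for each exponent, which become singular at the origin. We say that a function \emph{has exponent at most $\gamma$} if, near the origin, it is not H\"older continuous in $x$ (uniformly in $t$) with any exponent above $\gamma$, nor in $t$ (uniformly in $x$) with any exponent above $\beta(\gamma)$.

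\begin{lemma}[The source]\label{th:exf}
If $p>1$ and $\max(\gamma_f,0)<\gamma<1$, there is a bounded solution of \eqref{eq:sub} and \eqref{eq:super}, with $A=0$, which has exponent at most $\gamma$.
\end{lemma}

\begin{proof}
Let $d=|x|^{1/\theta}+|t|$ and $u=-\eps d^\beta$. For $t<0$ this function is $C^1$ and increasing in time, so \eqref{eq:super} holds. Since $|\grad u|\le C\eps d^{\beta-\theta}$, \eqref{eq:ident} gives, for $\eps\le1$,
\[ 0\le f:=\del_tu+a|\grad u|^p\le C\eps d^{\beta-1}. \]
The set $\{d<r\}$ has measure $Cr^{1+n\theta}$, and $m(1-\beta)<1+n\theta$ by \eqref{eq:equiv}. Hence $\norm f_m\le\Lambda$ for small $\eps$. Finally, $u(0,x)=-\eps|x|^\gamma$ and $u(t,0)=-\eps|t|^\beta$.
\end{proof}

\begin{lemma}[The diffusion]\label{th:exA}
If $p>2$, there is a bounded function with exponent at most $\gamma_A$ which satisfies \eqref{eq:sub} with $f=0$ and $\norm A_\infty\le\Lambda$, and satisfies $\del_tu-\Lambda m^-(D^2u)\ge0$ in the sense of viscosity.
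\end{lemma}

\begin{proof}
Let $\gamma=\gamma_A=2-q$, so that $p(\gamma-1)=\gamma-2$ and $\beta=\gamma/2$. Choose $U\in C^2([0,\infty))$ with
\[ U(0)=0,\qquad U''<0,\qquad U(\xi)=\xi^\gamma\ \text{ for }\xi\ge1,\qquad\int_0^1(U-\xi^\gamma)\,d\xi>0 . \]
For instance, take $U=\xi^\gamma+\eps_1\zeta+\chi\cdot((\xi+\eps_2)^\gamma-\eps_2^\gamma-\xi^\gamma)$. Here $\zeta\ge0$ is a bump in $(\frac12,1)$, the cutoff $\chi$ equals $1$ near $0$ and vanishes beyond $\frac12$, and $0<\eps_2\ll\eps_1\ll1$. Necessarily $U'>0$.

The function $W=\frac12(\xi U'-\gamma U)$ vanishes for $\xi\ge1$, and
\[ \int_0^\infty W=-\frac{1+\gamma}2\int_0^1(U-\xi^\gamma)<0 . \]
Since $(U')^p=\gamma^p\xi^{\gamma-2}$ for $\xi\ge1$, there is $c_1>0$ for which $G(\xi)=\int_0^\xi(W+c_1(U')^p)$ tends to $0$ at infinity. Then $G=O(\xi^{\gamma-1})$ at infinity, so $G/U'$ is bounded.

For small $\lambda>0$ let $r=\sqrt{\lambda|t|}$ and $\xi=x_1/r$, and define $\eps$ by $a\eps^{p-1}=c_1\lambda$. Set
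\[ u=\eps r^\gamma U(\xi),\qquad A=\lambda\frac{G(\xi)}{U'(\xi)}\,\mathrm{Id}\qquad\text{for }x_1>0, \]
and $u=0$, $A=0$ for $x_1\le0$. For $x_1>0$,
\[ \del_tu+a|\grad u|^p=\eps\lambda r^{\gamma-2}G'(\xi)=\div(A\grad u). \]
Since $G(0)=0$, the flux $A\grad u$ is continuous across $\{x_1=0\}$, so \eqref{eq:sub} holds with $f=0$. Also for $x_1>0$,
\[ \del_tu-\Lambda m^-(D^2u)=\eps r^{\gamma-2}\paren{\lambda W+\Lambda|U''|}. \]
If $\lambda$ is small, this is nonnegative and $\norm A_\infty\le\Lambda$. Where $x_1\le0$, $u$ is constant in time, so every test function has zero time derivative and the viscosity inequality holds there too.

Finally $u(0,x)=\eps(x_1)_+^\gamma$. If $U(\xi_0)\ne\xi_0^\gamma$, then $|u(t,x)-u(0,x)|=c|t|^{\gamma/2}$ at $x_1=\xi_0r$.
\end{proof}

The next example is in the spirit of the one in \cite{cc}. We need an explicit profile, because it will be perturbed afterwards.

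\begin{lemma}[The Hamiltonian]\label{th:exH}
Let $p>1$ and $0<\gamma<1$, and write $\xi=|x|/|t|^\theta$. There is a function $u_\gamma=-|t|^\beta U(\xi)$, locally Lipschitz in $\{t<0\}$ and with $|u_\gamma|\le C(|x|^\gamma+|t|^\beta)$, which satisfies \eqref{eq:super} and
\begin{equation}\label{eq:exH}
\del_tu_\gamma+a_\gamma|\grad u_\gamma|^p=0\quad\text{for }\xi<1,\qquad\del_tu_\gamma+b|\grad u_\gamma|^p=0\quad\text{for }\xi>1 .
\end{equation}
Moreover, for $\tau>0$ and $|x|=\tau^\theta$,
\begin{equation}\label{eq:incr}
u_\gamma(-\tau,0)-u_\gamma(-\tau,x)=\ell_{a_\gamma}\tau^\beta,\qquad
u_\gamma(-2\tau,x)-u_\gamma(-\tau,x)=(1-2^{1-q})\ell_{a_\gamma}\tau^\beta .
\end{equation}
In particular, $u_\gamma$ has exponent at most $\gamma$.
\end{lemma}

\begin{proof}
For increasing $U$, the equation $\del_tu+h|\grad u|^p=0$ reads $\theta\xi U'-\beta U=h(U')^p$. On $[0,1]$ take $U=\ell_{a_\gamma}\xi^q$. By \eqref{eq:ident} and \eqref{eq:legendre} this solves the equation with $h=a_\gamma$, and it gives \eqref{eq:incr}.

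On $[1,\infty)$ we use a parameter $\sigma\in(0,1]$. With $P_0=(\theta/(pb))^{q-1}$, set
\[ \xi=\theta\sigma^{p-1}+(1-\theta)\sigma^{-1/(1-\gamma)},\qquad P=P_0\sigma,\qquad\beta U=\theta\xi P-bP^p . \]
From $(p-1)(1-\gamma)\theta=1-\theta$ we get $(1-\gamma)\sigma\,d\xi/d\sigma=\sigma^{p-1}-\xi$, which is negative for $\sigma<1$. So $\xi$ decreases from $\infty$ to $1$, and
\[ \beta\frac{dU}{d\sigma}=\theta P\frac{d\xi}{d\sigma}+\theta P_0\paren{\xi-\sigma^{p-1}}=\beta P\frac{d\xi}{d\sigma}. \]
Thus $U'(\xi)=P$, and the equation holds with $h=b$. At $\sigma=1$ we have $\beta U=\ell_b\theta^q$, so the two pieces agree at $\xi=1$ by \eqref{eq:agamma}. Since $\sigma\le\xi^{\gamma-1}$, we have $U\le C\xi^\gamma$ for $\xi\ge1$.

Away from $\{\xi=1\}$ the function $u_\gamma$ is $C^1$, and \eqref{eq:super} follows from $a_\gamma\le b$. A point of $\{\xi=1\}$ lies on a curve $x(t)=|t|^\theta e$, $|e|=1$, along which
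\[ \frac d{dt}u_\gamma(t,x(t))=\beta\ell_{a_\gamma}|t|^{\beta-1}=\ell_b|\dot x|^q . \]
If $\varphi$ touches $u_\gamma$ from below at that point, then $\del_t\varphi+\grad\varphi\cdot\dot x=\ell_b|\dot x|^q$. By \eqref{eq:legendre}, $\del_t\varphi+b|\grad\varphi|^p\ge0$, which implies \eqref{eq:super}.
\end{proof}

At resonance, the source or the diffusion can pay for a slightly smaller value of $a$ over a very long range of scales.

\begin{lemma}[Resonance]\label{th:exres}
If $\gamma_H=\min(\gamma_A,\gamma_f)$, the conclusion of Theorem~\ref{th:main}\emph{(ii)} holds for the exponent $\gamma_H$.
\end{lemma}

\begin{proof}
Here $\gamma_H<1$, so $a<b$. Fix $N\ge1$. For small $\eta>0$, let $\gamma=\gamma_H-\eta$ and $\tau_\eta=e^{-N/\eta}$, and consider $u=u_\gamma$ on $(-1-\tau_\eta,-\tau_\eta)\times B_1$. The constants below are independent of $N$ and $\eta$. These functions are uniformly bounded. Since $\theta\ge1/p$ and $d\beta/d\gamma=p\theta^2\ge1/p$, \eqref{eq:incr} with $\tau\downarrow\tau_\eta$ shows that both seminorms in question are at least $ce^{N/p}$. So it suffices to verify \eqref{eq:sub} when $\eta$ is small depending on $N$.

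We have $0<a-a_\gamma\le C\eta$ and $|\grad u|=|t|^{\beta-\theta}U'(\xi)$, with $U'=q\ell_{a_\gamma}\xi^{q-1}$ on $(0,1)$ and $U'\ge c$ on $(1,2)$. By \eqref{eq:exH},
\begin{equation}\label{eq:excess}
\del_tu+a|\grad u|^p\le|t|^{\beta-1}\paren{C_1\eta\,\xi^q\mathbf 1_{\{\xi<1\}}-c_1\mathbf 1_{\{1<\xi<2\}}}
\end{equation}
almost everywhere, and hence in distributions. On our time interval, $|t|^{-C\eta}\le e^{CN}$.

If $\gamma_H=\gamma_f$, take $A=0$ and $f=C_1\eta|t|^{\beta-1}\mathbf 1_{\{\xi<1\}}$. By \eqref{eq:equiv}, $m(\beta-1)+n\theta=-1+O(\eta)$, so
\[ \norm f_m^m\le C\eta^m\int_{\tau_\eta}^2s^{m(\beta-1)+n\theta}\,ds\le Ce^{CN}N\eta^{m-1}. \]
This tends to $0$ with $\eta$, because $m>1$.

If $\gamma_H=\gamma_A$, take $f=0$. Let $\chi\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
\[ F=C_1\eta|t|^{\beta-1}\xi^q\chi(\xi)\,x,\qquad\text{so that}\qquad\div F=C_1\eta|t|^{\beta-1}\paren{(n+q)\xi^q\chi+\xi^{q+1}\chi'}. \]
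For small $\eta$, $\div F$ dominates the right side of \eqref{eq:excess}. The field $F$ is parallel to $\grad u$, and since $2\theta-1=O(\eta)$,
\[ |F|\le C\eta|t|^{2\theta-1}|\grad u|\le Ce^{CN}\eta\,|\grad u| . \]
So $F=A\grad u$ with a scalar matrix $A$, and $\norm A_\infty\le\Lambda$ for small $\eta$.
\end{proof}

The last example concerns Theorem~\ref{th:signed}. A sink of depth $N$ acts at full strength as soon as its radius reaches the viscous length $\nu N^{-1/q}$.

\begin{proposition}\label{th:exg}
Let $p>2$, $1\le k<\infty$ and $0<\nu\le\Lambda$. Consider solutions on $(-1,0)\times B_1$, with $|u|\le1$ and bounded gradient, of
\[ \del_tu+a|\grad u|^p-\nu\Delta u=-g,\qquad 0\le g\in L^\infty,\qquad\norm g_k\le\Lambda\nu^{n/k}. \]
On $(-\frac12,0)\times B_{1/2}$ the following hold.
\begin{enumerate}
\item[(a)] If $k\le1+n/q$, they have no common modulus of continuity.
\item[(b)] If $1+n/q<k<(n+2)/q$, they are not bounded in $C^\gamma$ in space or in $C^{\beta(\gamma)}$ in time for any $\gamma\in(\gamma_g,1]$.
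\item[(c)] If the bound on $g$ is relaxed to $\norm g_k\le\Theta(\nu)\nu^{n/k}$, where $\Theta(\nu)\to\infty$ as $\nu\to0$, there is no modulus of continuity uniform in $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N\to\infty$ and $\tau\to0$ with $N\tau\le1$ and $N^{2/q}\tau\to\infty$. Put $c_0=\frac12\min(1,2^{-p/2}a)$ and $r=n\nu N^{-1/q}/c_0$. Let $g=N\chi(x/r)$ for $-\tau<t<0$ and $g=0$ otherwise, where $\chi$ is smooth and $\mathbf 1_{B_1}\le\chi\le\mathbf 1_{B_2}$. Let $u$ be the bounded solution on the whole space which vanishes for $t\le-\tau$; it exists as in \eqref{eq:phi}. Then
\[ -N\tau\le u\le0,\qquad\nu^{-n}\norm g_k^k\le CN^{k-n/q}\tau . \]
The function $\bar u=N^{1/p}(|x|^2+r^2)^{1/2}-c_0N(t+\tau)$ satisfies $\nu\Delta\bar u\le c_0N$ everywhere, and $a|\grad\bar u|^p\ge2c_0N$ for $|x|\ge r$. It is therefore a supersolution for $-\tau<t<0$. By comparison, for large $N$,
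\begin{equation}\label{eq:drop}
u(0,0)\le CN^{1-2/q}-c_0N\tau\le-\tfrac12c_0N\tau,\qquad\text{whereas}\qquad u(-\tau,0)=0 .
\end{equation}

Take $\tau=c/N$ with $c$ small, which is allowed because $q<2$. Then $u$ drops by a fixed amount in time $\tau$, and $\nu^{-n}\norm g_k^k\le CcN^{k-1-n/q}$. This proves (a). It also proves (c), on letting $N\to\infty$ slowly as $\nu\to0$.

For (b), take $\tau=cN^{-(k-n/q)}$ with $c$ small, which is allowed because $1+n/q<k<(n+2)/q$. Then $N\tau$ is a constant multiple of $\tau^{\beta_g}$, and \eqref{eq:drop} gives the assertion in time. For the assertion in space, let
\[ \underline u=-2N(t+\tau)\,\zeta(x/\rho),\qquad\zeta(x)=e^{\sqrt2-\sqrt{1+|x|^2}},\qquad\rho=C_1N^{1/q}\tau . \]
Since $\zeta$ is bounded and $|\grad\zeta|+|\Delta\zeta|\le C\zeta$, for $-\tau<t<0$ we have
\[ \del_t\underline u+a|\grad\underline u|^p-\nu\Delta\underline u\le N\zeta(x/\rho)\paren{-2+\frac C{C_1^p}+\frac C{C_1^2N^{2/q}\tau}}. \]
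Fix $C_1$ large. For large $N$ the right side is at most $-g$, because $\zeta\ge1$ on $B_1$ and $\rho\ge2r$. Hence $u\ge\underline u$, and so $u(0,x)\ge-\frac14c_0N\tau$ when $|x|=C_2\rho$, for a suitable constant $C_2$. As $\rho$ is a constant multiple of $\tau^{\theta_g}$, this and \eqref{eq:drop} give $u(0,x)-u(0,0)\ge c|x|^{\gamma_g}$ at points $x\to0$.
\end{proof}

These solutions continue past $t=0$ and lie locally in $W^{2,1}_k$. If $(n+2)/2<k<(n+2)/q$, a bound in that space would give a H\"older bound in time with exponent $1-\frac{n+2}{2k}$. This number is positive, and in case (b) it exceeds $\beta_g$. So maximal regularity fails in this range, as was expected in \cite{ci}.

\section{Proof of the main theorems}\label{sec:main}

It remains to check the hypotheses of Proposition~\ref{th:iteration} and to match each failure of \eqref{eq:range} with an example. In both proofs, $M$ is a bound for $|u|$, and $R\le1$ is chosen so that $\overline B_{4R}(x_0)\subset\Omega$ for every $x_0\in\Omega'$. Estimate \eqref{eq:holder} is trivial for points at spatial distance at least $R$, so it suffices to prove it on each ball $B_R(x_0)$. We fix $\tau_0\le\frac12\min(t_*,R^{1/\theta_0})$ such that $\ell_bR^q\tau_0^{1-q}\ge4M$.

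\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) Condition \eqref{eq:range} forces $\gamma_0>0$, so $p>2$, and $\beta_0\le1-q/2$ by \eqref{eq:equiv}. By Lemmas~\ref{th:upper} and~\ref{th:lower}, $v=u_*$ satisfies \eqref{eq:U} and \eqref{eq:L} on $(0,T)\times B_{3R}(x_0)$, with $\kappa=q-1$. Proposition~\ref{th:iteration} gives \eqref{eq:holder} for $u_*$. Since $t_*$ and $\Omega'$ are arbitrary, $u_*$ is continuous. Taking $y=x$ and $\tau\to0$ in \eqref{eq:upper} now shows that $u^*\le u_*$. As $u_*\le u\le u^*$ almost everywhere, $u_*$ is a representative of $u$.

(ii) If \eqref{eq:range} fails, we are in one of four cases.
\begin{itemize}
\item If $\gamma>\gamma_f$, apply Lemma~\ref{th:exf} with an exponent strictly between $\max(\gamma_f,0)$ and $\gamma$.
\item If $\gamma>\gamma_H$, the function $u_{\gamma_H}$ of Lemma~\ref{th:exH} satisfies \eqref{eq:super}, and \eqref{eq:sub} with $A=0$, $f=0$.
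\item If $\gamma>\gamma_A$ and $p>2$, apply Lemma~\ref{th:exA}. If $p\le2$, choose $\tilde p>2$ so close to $2$ that $\tilde\gamma=\frac{\tilde p-2}{\tilde p-1}$ satisfies $\tilde\gamma<\gamma$ and $\tilde\gamma/2<\beta(\gamma)$. Given $\eps>0$, choose $\tilde a$ with $a|P|^p\le\tilde a|P|^{\tilde p}+\eps$ for all $P$. The function given by Lemma~\ref{th:exA} for $\tilde p$ and $\tilde a$ satisfies \eqref{eq:super}, and \eqref{eq:sub} with $f=\eps$, which is admissible for small $\eps$.
\item If $\gamma=\gamma_0=\gamma_H$, apply Lemma~\ref{th:exres}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:signed}]
Fix $T'\in(t_*,T)$, let $I=(t_*/2,T')$, and let $w_j=u*\omega_j$ be a sequence of mollifications. Near the compact cylinder $\overline I\times\overline B_{4R}(x_0)$,
\[ \del_tw_j+b|\grad w_j|^p-\nu\Delta w_j\ge-g_j,\qquad g_j=|g|*\omega_j+b\paren{|\grad u|^p*\omega_j-|\grad w_j|^p}. \]
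The function $g_j$ is continuous, and its second term tends to zero in $L^k_{\rm loc}$ because $\grad u\in L^{pk}_{\rm loc}$. So for large $j$, $g_j$ is bounded above on the cylinder by a nonnegative function in $C_c^\infty(\R^{1+n})$ of $L^k$ norm at most $2\Lambda\nu^{n/k}$. Since $\beta_0\le\min(1-q/2,\beta_g)$, Lemma~\ref{th:lower2} shows that $w_j$ satisfies \eqref{eq:L}. By Step 1 in the proof of Lemma~\ref{th:upper}, it also satisfies \eqref{eq:U}. We may take $\kappa=\max(q-1,n/(qk-n))$, and $E$ independent of $j$, $\nu$ and $T'$.

Proposition~\ref{th:iteration} gives \eqref{eq:holder} for $w_j$ on $(t_*,T')\times B_R(x_0)$. Letting $j\to\infty$ and then $T'\to T$ gives it for $u$. The optimality statements are Proposition~\ref{th:exg}, whose solutions satisfy \eqref{eq:sub} with $A=\nu\,\mathrm{Id}$ and $f=0$.
\end{proof}

\end{document}
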